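\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\conj}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Convex domains and the Szeg\H{o} kernel]{Convex domains and the logarithmic term of the Szeg\H{o} kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

This note concerns the global invariant of strictly pseudoconvex domains that Hirachi \cite{H} obtained by integrating the logarithmic coefficient of the Szeg\H{o} kernel over the boundary. He showed that the integral depends neither on the surface element nor on the parameter of a deformation of the domain (Theorem \ref{thmSzego}). He also identified it with a coefficient in the expansion of the Bergman volume (Theorem \ref{thmBergman}).

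We give proofs of both theorems that use no calculus of operators. The first theorem follows from two observations. On a convex domain in $\C^n$, the dilation $f(z)\mapsto f(rz)$ of the Hardy space has trace $(1-r)^{-n}$ for every surface element. This function has no logarithmic singularity, and so the integral vanishes on strictly convex domains. Next, a small deformation of any strictly pseudoconvex domain can be made in finitely many steps, each confined to a piece of the boundary that is also a piece of a convex boundary. Since the integrand is local, no step changes the integral.

To state the theorems, let $M$ be a complex manifold of dimension $n$, and let $\Omega\Subset M$ be a strictly pseudoconvex domain with $C^\infty$ boundary. Defining functions $\rho$ are taken positive in $\Omega$. Surface and volume elements are positive $C^\infty$ densities on $\pa\Omega$ and $M$ respectively. A surface element $d\sigma$ determines the Hardy space $\calA\subset L^2(\pa\Omega,d\sigma)$ and its reproducing kernel, the Szeg\H{o} kernel $S(z,w)$. By \cite{F} and \cite{BS},
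\begin{equation}\label{S-diag}
 S(z,z)=\varphi(z)\rho(z)^{-n}+\psi(z)\log\rho(z),
 \qquad \varphi,\psi\in C^\infty(\conj\Omega).
\end{equation}
The restriction $\psi|_{\pa\Omega}$ does not depend on $\rho$, and it is determined by $S(z,z)$ modulo bounded functions.

\begin{mainthm}[Hirachi]\label{thmSzego}
{\rm (i)} The integral
$$
 L(\pa\Omega)=\int_{\pa\Omega}\psi\,d\sigma
$$
has the same value for all surface elements. In particular, it has the same value for all $d\sigma=\theta\wedge(d\theta)^{n-1}$ with $\theta$ a pseudohermitian structure.

\smallskip

{\rm (ii)} The function $t\mapsto L(\pa\Omega_t)$ is constant for every $C^\infty$ family $\{\Omega_t\}_{t\in\R}$ of strictly pseudoconvex domains in $M$.
\end{mainthm}

The proof in \cite{H} passes to real analytic data and derives a variational formula from Kashiwara's microdifferential equations for the kernels. Boutet de Monvel \cite{B1} extended the theorem to contact manifolds. He wrote the derivative of a family of projectors as a commutator of Fourier integral operators with complex phase. Ponge \cite{P} identified $L$ with a multiple of the noncommutative residue of the Szeg\H{o} projection. His argument is short once the Heisenberg calculus and its residue trace have been constructed. Using a residue trace on modules over Toeplitz algebras, Boutet de Monvel \cite{B2} proved that $L$ is in fact always zero. We neither use nor reprove this general vanishing theorem, and we do not treat abstract contact manifolds.

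Our analytic input consists of the statement of \eqref{S-diag} in its off-diagonal form and Kohn's regularity theorem for $\db$. We need no residue trace and no information on how the kernel depends on a parameter.

Several of the ideas have a history. The trace of a holomorphic contraction is given by a fixed point formula of Atiyah--Bott type \cite{AB}, familiar from the theory of transfer operators \cite{R}. The locality of $\psi$ is classical, and the proof we include is of the kind used for the Bergman kernel in \cite{F}. Comparison with the sphere occurs in \cite[\S5]{B1}, through connected sums, and in \cite{B2}, through embeddings; in both places it relies on the invariance theorem or on the residue trace. What seems to be new here is to settle the convex case directly and then deduce the invariance from it.

The second theorem concerns the Bergman kernel $B(z,w)$ of $\Omega$ with respect to a volume element $dv$. Put $\Omega_\e=\{\rho>\e\}$ and $\Vol(\Omega_\e)=\int_{\Omega_\e}B(z,z)\,dv$.

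\begin{mainthm}[Hirachi]\label{thmBergman}
For each choice of $dv$ and $\rho$ there are constants $C_j$ such that, as $\e\to+0$,
$$
 \Vol(\Omega_\e)=\sum_{j=0}^{n-1}C_j\,\e^{j-n}+L(\pa\Omega)\log\e+O(1).
$$
\end{mainthm}

We prove this by integrating $B(z,w)S(w,z)$ in the two possible orders. This replaces the microlocal integration by parts in \cite{H}, and it is an elementary form of the trace property used in \cite{B2} and \cite{P}.

In \S\ref{sec-kernels} we state the two quoted theorems and prove that $\psi$ is local. Convex domains are treated in \S\ref{sec-convex}, and Theorems \ref{thmSzego} and \ref{thmBergman} are proved in \S\ref{sec-proofs}.

\section{The Bergman and Szeg\H{o} kernels near the boundary}
\label{sec-kernels}

\subsection{Two classical theorems}
Let $\calA^\infty$ be the space of holomorphic functions in $C^\infty(\conj\Omega)$. We write
$$
 Pf(z)=\int_{\pa\Omega}S(z,w)f(w)\,d\sigma(w)
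$$
for the Szeg\H{o} projection, and we measure distances in any Riemannian metric.

\begin{thm}[Boutet de Monvel--Sj\"ostrand]\label{thmBS}
There is a function $q\in C^\infty(\conj\Omega\times\conj\Omega)$ such that $q(w,z)=\conj{q(z,w)}$, the function $q(z,z)$ is a positive smooth multiple of $\rho(z)$, the form $\db_zq$ vanishes on the boundary diagonal, and
\begin{equation}\label{q-positive}
 \Re q(z,w)\ge c\,\big(\rho(z)+\rho(w)+\dist(z,w)^2\big)
\end{equation}
for some $c>0$. In terms of this function,
\begin{equation}\label{off-diag}
 S=\varphi\,q^{-n}+\psi\log q,
 \qquad
 B=\varphi_B\,q^{-n-1}+\psi_B\log q,
\end{equation}
with $\varphi,\psi,\varphi_B,\psi_B\in C^\infty(\conj\Omega\times\conj\Omega)$. Moreover, $P$ maps $C^\infty(\pa\Omega)$ continuously into $\calA^\infty$.
\end{thm}

See \cite[Theorem 1.5 and Corollary 1.7]{BS}, and also \cite{BFG}, \cite[\S1]{B1} and, for the Bergman kernel on manifolds, \cite{HM}. In particular, both kernels are smooth away from the boundary diagonal. Setting $z=w$ in \eqref{off-diag} gives \eqref{S-diag}, with $\psi(z)=\psi(z,z)$ on $\pa\Omega$.

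\begin{thm}[Kohn; see {\cite[\S3.1]{FK}}]\label{thmKohn}
There is a continuous linear operator $K$ from the $C^\infty$ forms of type $(0,1)$ on $\conj\Omega$ to $C^\infty(\conj\Omega)$ such that $\db K\db f=\db f$ for all $f\in C^\infty(\conj\Omega)$.
\end{thm}

One takes $K=\db^*N$, where $N$ is the $\db$-Neumann operator.

\subsection{Locality of the logarithmic term}

\begin{lem}\label{lem-local}
Let $\Omega\Subset M$ and $\Omega'\Subset M'$ be strictly pseudoconvex domains with surface elements. Suppose that an open set $U\subset M$ is identified biholomorphically with an open subset of $M'$, in such a way that the domains and the surface elements agree in $U$. Then $\psi=\psi'$ on $U\cap\pa\Omega$.
\end{lem}

\begin{proof}
Fix $p\in U\cap\pa\Omega$ and a real function $\chi\in C_0^\infty(U)$ equal to $1$ near $p$. Let $w\in\Omega$ tend to $p$, and put $f_w=\chi S'(\cdot,w)\in C^\infty(\conj\Omega)$. The forms $\db f_w=S'(\cdot,w)\db\chi$ stay bounded in $C^\infty$, because $p\notin\supp d\chi$. Hence $u_w=K\db f_w$ and $Pu_w$ stay bounded in $C^\infty(\conj\Omega)$. Since $f_w-u_w$ is holomorphic, we have $f_w-Pf_w=u_w-Pu_w$. Evaluating at $w$ gives
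$$
 S'(w,w)=\int_{U\cap\pa\Omega}\chi(z)\,S(w,z)\,S'(z,w)\,d\sigma(z)+O(1).
$$
If the two domains are exchanged, the integral is replaced by its complex conjugate. As $S(w,w)$ and $S'(w,w)$ are real, their difference is bounded. Therefore $\psi(p)=\psi'(p)$.
\end{proof}

\section{The Szeg\H{o} kernel of a convex domain}
\label{sec-convex}

We call a smoothly bounded convex domain $D\Subset\C^n$ {\em strictly convex} if all principal curvatures of $\pa D$ are positive. Such a domain is strictly pseudoconvex, and it stays strictly convex under $C^2$-small perturbations of the boundary.

\subsection{The trace of a dilation}

\begin{prop}\label{prop-convex}
If $D$ is strictly convex, then $\int_{\pa D}\psi\,d\sigma=0$ for every surface element $d\sigma$.
\end{prop}

\begin{proof}
We may assume that $0\in D$. For $0<r<1$, consider the operator $T_rf(z)=(Pf)(rz)$ on $L^2(\pa D,d\sigma)$. Its kernel $S(rz,w)$ is smooth on $\pa D\times\pa D$. So $T_r$ is of trace class, and its trace is the integral of the kernel over the diagonal.

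We compute the trace in a basis of polynomials. These are dense in $\calA$. Indeed, $\calA^\infty=P\,C^\infty(\pa D)$ is dense, each $f\in\calA^\infty$ is the uniform limit of its dilates $f(rz)$, and each dilate is a uniform limit of polynomials on the convex set $\conj D$ by the Oka--Weil theorem. Apply the Gram--Schmidt process to the monomials $z^\alpha$, listed in order of increasing degree. This gives an orthonormal basis $\{p_\alpha\}$ of $\calA$ in which $p_\alpha$ has degree $|\alpha|$ and is orthogonal to all polynomials of lower degree. Since $p_\alpha(rz)-r^{|\alpha|}p_\alpha(z)$ has lower degree, $(T_rp_\alpha,p_\alpha)=r^{|\alpha|}$. Also $T_r=0$ on $\calA^\perp$. Thus
\begin{equation}\label{trace}
 \int_{\pa D}S(rz,z)\,d\sigma(z)=\sum_\alpha r^{|\alpha|}=(1-r)^{-n}.
\end{equation}

Now put $r=1-\e$. For $z\in\pa D$ we have $q(z,z)=0$, so that $q(rz,z)=\e\,a(\e,z)$ with $a$ smooth up to $\e=0$. The radial direction is transversal to $\pa D$, so \eqref{q-positive} gives $\Re a>0$, also at $\e=0$. By \eqref{off-diag}, the identity \eqref{trace} takes the form
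$$
 \e^{-n}A(\e)+\log\e\int_{\pa D}\psi\big((1-\e)z,z\big)\,d\sigma(z)=\e^{-n},
$$
where $A$ is smooth up to $\e=0$. The coefficient of $\e^0\log\e$ is $\int_{\pa D}\psi\,d\sigma$ on the left and $0$ on the right.
\end{proof}

\subsection{Convex models}
The next lemma is a standard consequence of local convexifiability.

\begin{lem}\label{lem-model}
Let $\rho$ be a defining function of $\Omega$ and $dv$ a volume element on $M$. Each $p\in\pa\Omega$ has a holomorphic coordinate neighborhood $V$, regarded as a subset of $\C^n$, with the following property: $\rho|_V$ extends to a defining function $\hat\rho\in C^\infty(\C^n)$ of a strictly convex domain, and $dv|_V$ extends to a volume element on $\C^n$.
\end{lem}

\begin{proof}
By Narasimhan's lemma \cite[\S3.2]{K}, there are holomorphic coordinates centered at $p$ and a local defining function $g$ whose real Hessian at $0$ is negative definite. Let $g_2$ be its Taylor polynomial of degree two. Take $\chi\in C_0^\infty(\C^n)$ equal to $1$ near $0$, and put
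$$
 \hat g=g_2+\chi(z/\delta)(g-g_2).
$$
The Hessian of the second term is $O(\delta)$. So for small $\delta$ the function $\hat g$ is uniformly concave on $\C^n$, and $\{\hat g>0\}$ is strictly convex. Near $0$, the quotient $\rho/\hat g$ and the density of $dv$ are positive smooth functions. We extend both from a smaller neighborhood $V$ to positive smooth functions on $\C^n$.
\end{proof}

\section{Proofs of the main theorems}
\label{sec-proofs}

\subsection{Proof of Theorem \ref{thmSzego}}
As in \cite{H}, we treat the two parts together. Fix a volume element $dv$. A defining function $\rho$ then determines a domain and also a surface element, by $d\sigma\,|d\rho|=dv$ along the boundary. Write $L(\rho)$ for the corresponding integral $\int\psi\,d\sigma$. It suffices to prove that $L(\rho_t)$ is locally constant for every $C^\infty$ family $\rho_t$ of defining functions of strictly pseudoconvex domains $\Omega_t$. The family $\rho_t=e^{tf}\rho$, whose surface elements are $e^{-tf}d\sigma$, then gives (i), and the general case gives (ii).

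We show that $L(\rho_t)=L(\rho_0)$ for small $t$. Cover $\pa\Omega_0$ by open sets $U_j\Subset V_j$, $j=1,\dots,m$, where $V_j$ and $\hat\rho_j$ are given by Lemma \ref{lem-model} for $\rho_0$. Choose $\chi_j\in C_0^\infty(U_j)$ with $\sum\chi_j=1$ near $\pa\Omega_0$, and $\eta_j\in C_0^\infty(V_j)$ with $\eta_j=1$ on $U_j$. Put
$$
 h_0=0,\qquad h_k=(\chi_1+\dots+\chi_k)(\rho_t-\rho_0)\quad(1\le k\le m).
$$
As $t\to0$, these functions tend to $0$ in $C^2$, with supports in a fixed compact set. Hence, for small $t$, each $\rho_0+h_k$ defines a strictly pseudoconvex domain in $M$, and each $\hat\rho_j+\eta_jh_k$ defines a strictly convex domain in $\C^n$. Moreover, $\rho_0+h_m$ defines $\Omega_t$ and equals $\rho_t$ near $\pa\Omega_t$, so $L(\rho_0+h_m)=L(\rho_t)$.

We claim that
\begin{equation}\label{transplant}
 L(\rho_0+h_j)-L(\rho_0+h_{j-1})
 =L(\hat\rho_j+\eta_jh_j)-L(\hat\rho_j+\eta_jh_{j-1}),
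\end{equation}
where the right-hand side is formed with the extension of $dv|_{V_j}$ to $\C^n$. On each side, the two defining functions agree outside the compact set $\supp\chi_j\subset U_j$. By Lemma \ref{lem-local}, the contributions from outside $U_j$ cancel, so all four integrals may be restricted to $U_j$. But in $U_j$ we have $\rho_0+h_k=\hat\rho_j+\eta_jh_k$ for every $k$. A second application of Lemma \ref{lem-local} gives \eqref{transplant}.

Both terms on the right of \eqref{transplant} vanish by Proposition \ref{prop-convex}. Summing over $j$, we obtain $L(\rho_t)=L(\rho_0)$.
\qed

\subsection{Proof of Theorem \ref{thmBergman}}
Integrating the formula \eqref{off-diag} for $B(z,z)$ gives an expansion of the stated form, with some coefficient $\ell$ in front of $\log\e$. We have to show that $\ell=L(\pa\Omega)$.

Choose $b>0$ so small that $d\rho\ne0$ on $\{0\le\rho\le b\}$. Let $X_s=\{\rho=s\}$, and write $dv=d\sigma_s\,ds$ with $d\sigma_s$ a density on $X_s$. Let $S$ be the Szeg\H{o} kernel of $\Omega$ for $d\sigma_0$. For $(s,t)\in[0,b]^2\setminus\{0\}$ put
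$$
 G(s,t)=\int_{X_s}\int_{X_t}B(z,w)\,S(w,z)\,d\sigma_t(w)\,d\sigma_s(z).
$$
Each kernel reproduces the other:
$$
 \int_{\pa\Omega}B(z,w)S(w,z)\,d\sigma_0(w)=B(z,z),
 \quad
 \int_\Omega B(z,w)S(w,z)\,dv(z)=S(w,w).
$$
Since the integrand is bounded for $z\in\Omega_b$, it follows that
\begin{align}
 \int_\e^bG(s,0)\,ds&=\Vol(\Omega_\e)+O(1),\label{G-Bergman}\\
 \int_0^bG(s,\e)\,ds&=\int_{X_\e}S(w,w)\,d\sigma_\e(w)+O(1).\label{G-Szego}
\end{align}
The coefficient of $\log\e$ in \eqref{G-Bergman} is $\ell$. By \eqref{S-diag}, the one in \eqref{G-Szego} is $L(\pa\Omega)$.

Lemma \ref{lem-homog} below gives
\begin{equation}\label{G-exp}
 G(s,t)=\sum_kG_k(s,t)+O\big((s+t)^{-2/3}\big),
 \qquad k=1,\tfrac32,2,\dots,n+1,
\end{equation}
where $G_k$ is $C^1$ on $[0,\infty)^2\setminus\{0\}$ and homogeneous of degree $-k$. Substitute this into the left-hand sides of \eqref{G-Bergman} and \eqref{G-Szego}. In both, the remainder contributes $O(1)$, and a term with $k>1$ contributes a constant multiple of $\e^{1-k}$ plus $O(1)$. The contributions of $G_1$ are
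$$
 G_1(1,0)\log(b/\e)
 \quad\text{and}\quad
 \int_0^{b/\e}G_1(\tau,1)\,d\tau .
$$
These differ by $O(1)$, because $G_1(\tau,1)=\tau^{-1}G_1(1,0)+O(\tau^{-2})$ as $\tau\to\infty$. Therefore $\ell=-G_1(1,0)=L(\pa\Omega)$.
\qed

\begin{lem}\label{lem-homog}
The function $G$ has an expansion of the form \eqref{G-exp}.
\end{lem}

\begin{proof}
Identify $\{0\le\rho\le b\}$ with $\pa\Omega\times[0,b]$, the second coordinate being $\rho$, and write $z=(x,s)$, $w=(y,t)$. It is enough to expand the integral in $y$, locally uniformly in $x$. For $y$ we use coordinates $(u,\xi)\in\R\times\R^{2n-2}$ centered at $x$ and depending smoothly on $x$, such that $\ker du$ at $x$ is the complex tangent space. Up to $O(1)$, we may restrict the integral to a fixed small ball $W$ in these coordinates. Give $s,t,u$ weight $1$ and $\xi$ weight $1/2$, and put $\nu=s+t+|u|+|\xi|^2$.

At $z=w=x$ we have $q=0$, and $d_wq$ is a positive multiple of $\db\rho$ by Theorem \ref{thmBS}. Its restriction to $T_x\pa\Omega$ is thus $i\gamma\,du$ with $\gamma$ real and nonzero. So the Taylor series of $q$ begins with a term of weight $1$,
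$$
 q_0=\alpha s+\beta t+i\gamma u+Q(\xi),
$$
where $Q$ is a complex quadratic form. Rescaling \eqref{q-positive} gives $\Re q_0\ge c'(s+t+|\xi|^2)$ with $c'>0$. Hence, for $s,t\ge0$, the function $q_0$ vanishes only at the origin, and $|q_0|$ is comparable to $\nu$.

Now insert $q=q_0\big(1+(q-q_0)/q_0\big)$ in \eqref{off-diag}, noting that $(q-q_0)/q_0=O(\nu^{1/2})$, and apply Taylor's formula. The integrand $B(z,w)\conj{S(z,w)}$, multiplied by the densities, becomes
$$
 \sum_kF_k+\kappa\,q_0^{-n-1}\log\conj{q_0}+O(\nu^{-n-2/3}),
 \qquad k=1,\tfrac32,\dots,n+1.
$$
Here $\kappa$ depends only on $x$, and $F_k$ is a polynomial divided by powers of $q_0$ and $\conj{q_0}$, homogeneous of weight $-n-k$. The terms left out are in fact $O\big(\nu^{-n-1/2}(1+|\log\nu|)\big)$.

The measure $du\,d\xi$ has weight $n$, so
$$
 \int_{\R^{2n-1}}\nu^{-n-k}\,du\,d\xi=\text{const}\cdot(s+t)^{-k}
 \qquad(k>0).
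$$
Thus the remainder contributes $O((s+t)^{-2/3})$. The other terms may be integrated over $\R^{2n-1}$ instead of $W$, with an error $O(1)$. The resulting functions are $C^1$ for $(s,t)\ne0$, by differentiation under the integral sign, and the integral of $F_k$ is homogeneous of degree $-k$. Finally, $I(s,t)=\int q_0^{-n-1}\log\conj{q_0}\,du\,d\xi$ satisfies
$$
 \lambda\,I(\lambda s,\lambda t)=I(s,t)+\log\lambda\int q_0^{-n-1}\,du\,d\xi
 \qquad(\lambda>0).
$$
The last integral is zero, since $q_0^{-n-1}$ is a constant multiple of $\pa_u(q_0^{-n})$. Hence $I$ is homogeneous of degree $-1$, and we include its contribution in $G_1$.
\end{proof}

\end{document}
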